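\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}
\newcommand\R{\mathbb R}
\newcommand\E{\operatorname{\mathbb E}}
\renewcommand\P{\operatorname{\mathbb P}}
\newcommand\Cov{\operatorname{Cov}}
\newcommand\vol{\operatorname{vol}}
\newcommand\sgn{\operatorname{sgn}}
\newcommand\tr{\operatorname{tr}}
\newcommand\supp{\operatorname{supp}}
\newcommand\conv{\operatorname{conv}}
\newcommand\inte{\operatorname{int}}
\newcommand\eps{\varepsilon}
\newcommand\gf{\varphi}
\newcommand\ip[2]{\langle #1,#2\rangle}

\begin{document}

\title{Quasi-random point sets and limits of order types}
\author{Claude}
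\date{Autonomous unpublished manuscript}
\subjclass[2020]{52C40, 52A22, 05D99}

\begin{abstract}
We prove analogues of the Chung--Graham--Wilson theorem for order types in $\R^d$. If a large point set has asymptotically the same densities of order types on $2d+14$ points as a uniform random sample from a ball, then the same holds for order types of every size. Every convex polytope is also forced by finitely many densities. For general convex bodies, quasi-randomness is characterized by two identities on at most $2d+5$ points, together with a depth condition that cannot be omitted. The proofs construct coordinates from the numbers of points inside simplices and then identify the limiting distribution of these coordinates. They do not use realizability, so the results hold for abstract order types too.
\end{abstract}

\maketitle

\section{Introduction}\label{Sintro}

For several kinds of discrete structures, a few counts of small substructures certify that all other such counts are as in a random structure. For graphs this goes back to Thomason \cite{Thomason} and Chung, Graham and Wilson \cite{CGW}, and edges and $4$-cycles are enough. There are similar theorems for tournaments \cite{CG}, permutations \cite{KP} and Latin squares \cite{CKLM}. In the terminology of Lov\'asz and Szegedy \cite{LS}, the limit of the random structure is in each case \emph{finitely forcible}.

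The corresponding data for a finite set in $\R^d$ is its \emph{order type} \cite{GP}, which lists the orientations of all its $(d+1)$-tuples. The classical random model, familiar from Sylvester's four-point problem, is a uniform sample from a convex body. Limits of planar order types were introduced by Goaoc, Hubard, de Joannis de Verclos, Sereni and Volec \cite{GHJSV}. Their main theorem concerns two compactly supported probability measures that charge no line and whose supports have non-empty interiors. If the two measures give the same probability to \emph{every} order type, then they are projectively equivalent. They also showed that some limits of order types do not come from any measure in the plane.

This leaves the problem of whether there is a quasi-randomness theorem for point sets: can the uniform distribution on a convex body be recognized, among all limits of order types, from \emph{finitely many} densities? We have not found the problem stated in print, and we know of no convex body for which the answer was known. We show that the answer is yes for ellipsoids and for all polytopes, in every dimension $d\ge2$. For the disc, order types on $18$ points suffice. We also characterize the sequences that look like uniform samples from some convex body. We do not determine all finitely forcible bodies; see Section~\ref{Sproblems}.

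Since a limit need not come from a measure, we cannot work with the given coordinates of the points. We make new ones. In a uniform sample, the proportion of points inside a simplex is close to its relative volume. We therefore regard these proportions as volumes and proceed as follows.
\begin{enumerate}
\item If they approximately satisfy the Grassmann--Pl\"ucker relation, then they are close to the true volumes for a new placement of the points in $\R^d$.
\item One further count, made inside the simplices, shows that the limiting distribution of the new points is Lebesgue measure on a convex body, plus possibly some mass on its boundary.
\item Counts in half-spaces identify the body and remove the boundary mass.
\end{enumerate}
Step (i) uses an eigenvalue bound for alternating tensors that is well known in quantum mechanics \cite{Coleman}. Step (ii) uses the lifting description of Delaunay triangulations \cite{ES}. Forcing a pointwise identity through the mean of its square, and forcing a function through finitely many moments, are standard devices for graph limits; see e.g.\ \cite{LS}.

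\section{Preliminaries and notation}\label{Snot}

We fix $d\ge2$. The signed volume of a simplex is
\[
V(u_0,\dots,u_d):=\frac1{d!}\det(u_1-u_0,\dots,u_d-u_0).
\]
If $x$ is a tuple, then $x^{(i)}$ is obtained by deleting $x_i$, and $x^{i,y}$ by replacing $x_i$ by $y$. Maps are applied to tuples entry by entry. A convex body $K$ is a compact convex set with non-empty interior, and $\lambda_K$ is the uniform probability measure on it.

\subsection{Configurations}
A \emph{configuration} is a finite set $P$ with $|P|\ge d+3$, together with a function $\chi:P^{d+1}\to\{0,\pm1\}$, such that any $d+3$ points of $P$ can be placed in general position in $\R^d$ with $\chi=\sgn V$ on them. Point sets in general position are configurations. So are the abstract order types, i.e., acyclic uniform chirotopes of rank $d+1$, because oriented matroids of corank $2$ are realizable \cite{OM}.

Throughout, $(P_n)$ is a sequence of configurations with $|P_n|\to\infty$. Points of a configuration that appear under $\E$ or $\P$ are independent and uniformly distributed. A subscript, as in $\E_y$, shows that only the indicated points are random.

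\subsection{Densities and statistics}
The \emph{pattern} of $x_1,\dots,x_k\in P$ is the array of all the values $\chi(x_{i_0},\dots,x_{i_d})$. For such an array $\tau$, let $t(\tau,P)$ be the probability that $k$ random points have pattern $\tau$. For a convex body $K$ we define $t(\tau,K)$ in the same way, with points sampled from $\lambda_K$ and $\chi=\sgn V$. This is invariant under affine maps with positive determinant.

\begin{definition}
The sequence $(P_n)$ is \emph{$K$-quasi-random} if $t(\tau,P_n)\to t(\tau,K)$ for every $\tau$. It is \emph{quasi-random} if every subsequence has a further subsequence that is $K$-quasi-random for some convex body $K$.

The body $K$ is \emph{forced by $k$ points} if every sequence with $t(\tau,P_n)\to t(\tau,K)$ for all patterns $\tau$ on $k$ points is $K$-quasi-random. It is \emph{finitely forcible} if this holds for some $k$.
\end{definition}

A \emph{statistic of order $k$} is a linear combination of densities of patterns on $k$ points. It is then also a statistic of every larger order. A \emph{rooted statistic} is a function of some given points, the roots, obtained by averaging a function of the pattern over some auxiliary random points. A product of rooted statistics is a rooted statistic, since we may use separate auxiliary points for the factors. Averaging over the roots gives a statistic. All these quantities are defined for convex bodies as well as for configurations.

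\subsection{Counting points in simplices}
We say that $y$ is \emph{inside} $x=(x_0,\dots,x_d)$ if $\chi(x^{i,y})=\chi(x)\ne0$ for all $i$. For points in $\R^d$ this means that $y$ lies in the interior of the simplex. Let
\[
I(x;y):=\chi(x)\,\boldsymbol1[y\text{ is inside }x],
\qquad
D(x):=\E_y I(x;y).
\]
The function $D$ is alternating, $|D|\le1$, and
\begin{equation}\label{sign}
D(x)\ne0\implies\chi(x)=\sgn D(x).
\end{equation}
For a convex body of volume $1$ we have $D=V$. One property of volumes holds approximately in every configuration.

\begin{lemma}\label{Ladd}
If $x\in P^{d+2}$, then $\bigl|\sum_{i=0}^{d+1}(-1)^iD(x^{(i)})\bigr|\le(d+2)/|P|$.
\end{lemma}

\begin{proof}
The sum is alternating in $x$, so we may assume that the $x_i$ are distinct. Let $y$ be a further point, and place these $d+3$ points in $\R^d$. The solutions of $y=\sum t_ix_i$, $\sum t_i=1$, form a line with direction vector $c_i=(-1)^iV(x^{(i)})$. By general position, two coordinates never vanish together on this line. Hence the part where all $t_i\ge0$ is either empty or a segment with two endpoints. In the second case, $y$ is inside $x^{(i)}$ for exactly two indices $i$, one for each endpoint, and the corresponding $c_i$ have opposite signs. In both cases $\sum_i(-1)^iI(x^{(i)};y)=0$. If instead $y=x_j$, then only the term $i=j$ can be non-zero.
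\end{proof}

\subsection{Volume coordinates}
Given maps $\gf_n:P_n\to\R^d$, we write $\nu_n$ for the distribution of $\gf_n(y)$. We call $(\gf_n)$ \emph{volume coordinates with limit $\nu$} if $\nu_n$ converges weakly to the probability measure $\nu$ and
\begin{equation}\label{vc}
\E\bigl|D(x)-V(\gf_nx)\bigr|\to0 .
\end{equation}
By \eqref{sign}, this implies that for every $\eps>0$,
\begin{equation}\label{agree}
\P\bigl(|V(\gf_nx)|>\eps\text{ and }\chi(x)\ne\sgn V(\gf_nx)\bigr)\to0 .
\end{equation}

\begin{lemma}\label{Lvc}
Let $(\gf_n)$ be volume coordinates with limit $\nu$.
\begin{enumerate}
\item If $\nu=\lambda_K$, then $\P(\chi(x)\ne\sgn V(\gf_nx))\to0$, and $(P_n)$ is $K$-quasi-random.
\item Let $f_n:P_n^k\to[0,\infty)$ satisfy $\E f_n\to0$, and let $u\in(\supp\nu)^k$. Then there are $x_n\in P_n^k$ with $\gf_nx_n\to u$ and $f_n(x_n)\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
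(i): The set $\{V=0\}$ is a null set for $\lambda_K^{d+1}$. The first claim thus follows from \eqref{agree} by letting $\eps\to0$. For the same reason, the pattern of $k$ points sampled from $\nu_n$ converges in distribution to the pattern of $k$ points sampled from $\lambda_K$. This gives the second claim.

(ii): For every $\eps>0$ we have $\liminf\P(|\gf_nx-u|<\eps)>0$, while $\P(f_n\ge\eps)\to0$. Hence $\min_x\bigl(|\gf_nx-u|+f_n(x)\bigr)\to0$.
\end{proof}

Part (ii) will turn identities that hold on average in $P_n$ into identities for $\nu$ that hold at every tuple in its support.

\section{Quasi-random properties of point sets}\label{Sresults}

We first state the two forcing theorems.

\begin{theorem}\label{Tball}
Every ellipsoid in $\R^d$ is forced by $2d+14$ points.
\end{theorem}

\begin{theorem}\label{Tpoly}
Every $d$-dimensional convex polytope is finitely forcible.
\end{theorem}

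For general convex bodies we use two statistics. For $o\in P$, $y=(y_0,\dots,y_d)\in P^{d+1}$ and $z\in P^{d-1}$, let
\begin{equation}\label{Gamma}
\Gamma(o,y,z):=\sum_{i=0}^d(-1)^iD(o,y^{(i)})\,D(o,y_i,z),
\qquad \gamma(P):=\E\Gamma^2 .
\end{equation}
For $x\in P^{d+1}$ let, with $c_d:=1/((d+1)(d+2))$,
\begin{equation}\label{Xi}
\Xi(x):=\E_y\bigl[I(x;y)D(x^{0,y})D(x^{1,y})\bigr]-c_dD(x)^3,
\qquad \xi(P):=\E\Xi^2 .
\end{equation}
Then $\gamma$ is a statistic of order $2d+5$ and $\xi$ is a statistic of order $d+7$. In the plane, both have order $9$.

Both statistics vanish for every convex body. Indeed, if $D=V$, then $\Gamma=0$ is the Grassmann--Pl\"ucker relation. Moreover, $\Xi=0$ says that two different barycentric coordinates of a uniform point in a simplex have a product with mean $c_d$.

Let $s(y):=\P_x(y\text{ is inside }x)$ be the simplicial depth \cite{Liu} of $y$. We call $(P_n)$ \emph{deep} if
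\[
\lim_{\delta\to0}\limsup_{n\to\infty}\P\bigl(s(y)<\delta\bigr)=0 .
\]

\begin{theorem}\label{Tqr}
A sequence $(P_n)$ is quasi-random if and only if it is deep and $\gamma(P_n)+\xi(P_n)\to0$.
\end{theorem}

\begin{remark}\label{Rboundary}
The depth condition is needed. Sample half of the points from a ball and the other half from its boundary sphere. Only the first half can lie inside simplices, so $\gamma$ and $\xi$ tend to $0$. However, half of the points have depth $0$.
\end{remark}

\begin{remark}
The condition on $\xi$ is also needed. In the plane, take two very flat convex chains with $n/2$ points each, facing and bent towards each other. A triangle with its vertices on one chain is empty. Any other triangle contains exactly the points that lie between its two vertices on the same chain. Send the $i$th points of the lower and upper chains to $(i/n,0)$ and $(i/n,2)$. Then $D$ equals the signed area up to $O(1/n)$, so $\gamma\to0$. The sequence is deep. It is not quasi-random, since asymptotically a quarter of its triangles are empty.
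\end{remark}

All three theorems will be derived from the following one, which shows that boundary mass as in Remark~\ref{Rboundary} is the only remaining obstruction. Note that $\E|D|\to0$ means that almost all $(d+2)$-tuples are in convex position.

\begin{theorem}\label{Tstructure}
Suppose that $\gamma(P_n)+\xi(P_n)\to0$ and $\liminf\E|D|>0$. Then there are a convex body $K$ and a probability measure $\nu$ on $K$, equal to Lebesgue measure on $\inte K$, such that a subsequence of $(P_n)$ has volume coordinates $\gf_n:P_n\to K$ with limit $\nu$.
\end{theorem}

Finally, quasi-randomness has the expected geometric meaning, even for configurations that are not realizable.

\begin{theorem}\label{Tplace}
A sequence $(P_n)$ is $K$-quasi-random if and only if there are maps $\gf_n:P_n\to\R^d$ such that $\nu_n\to\lambda_K$ and $\chi(x)=\sgn V(\gf_nx)$ for all but $o(|P_n|^{d+1})$ tuples $x$.
\end{theorem}

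\section{Proofs of Theorems \ref{Tstructure} and \ref{Tqr}}\label{Sstructure}

\subsection{The algebraic argument}
The coordinates are eigenfunctions of an operator built from $D$.

\begin{lemma}\label{Lalg}
For every configuration $P$ there is a map $\gf:P\to\R^d$ with $\E|\gf(y)|^2\le d^2$ and
\[
\E\bigl|D(x)-V(\gf x)\bigr|\le(d+1)\sqrt d\,\gamma(P)^{1/4}+(d+2)/|P| .
\]
\end{lemma}

\begin{proof}
Fix $o\in P$ with $\E_{y,z}\Gamma(o,y,z)^2\le\gamma(P)$. Then $f:=D(o,\cdot)$ is an alternating function on $P^d$. Let $T$ be the positive semidefinite operator on $L^2(P)$ with kernel
\[
T(a,b):=\E_zf(a,z)f(b,z),\qquad z\in P^{d-1}.
\]
Let $\mu_1\ge\mu_2\ge\dots\ge0$ be its eigenvalues, with an orthonormal basis of eigenfunctions $e_1,e_2,\dots$. Note that $\tr T=\|f\|_2^2\le1$.

Each of the $d+1$ terms in \eqref{Gamma} has mean square $(\tr T)^2$. The product of the terms $i=0$ and $i=1$ has mean $-\E T(y_0,y_1)^2=-\tr T^2$. By permuting the $y_i$, we see that the same holds for any two different terms. Hence
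\begin{equation}\label{gap}
\E_{y,z}\Gamma^2=(d+1)\bigl((\tr T)^2-d\tr T^2\bigr)
=(d+1)\sum_i\mu_i(\tr T-d\mu_i).
\end{equation}

For a set $J$ of indices, let $e_J(a_1,\dots,a_{|J|}):=\det(e_i(a_j))_{i\in J,\,j\le|J|}/\sqrt{|J|!}$. Those with $|J|=d$ form an orthonormal basis of the alternating functions on $P^d$, so we can write $f=\sum_J\beta_Je_J$. Integrating $e_J$ against $e_i$ in the first variable gives $\pm e_{J\setminus\{i\}}/\sqrt d$ if $i\in J$, and $0$ otherwise. Thus
\begin{equation}\label{pauli}
\mu_i=\frac1d\sum_{J\ni i}\beta_J^2\le\frac{\tr T}d .
\end{equation}
(This is the Pauli bound, see \cite{Coleman}.) Hence all terms in the last sum in \eqref{gap} are non-negative. For $i>d$ we have $\mu_i\le\tr T/(d+1)$. With $r:=\sum_{i>d}\mu_i$, we therefore get $\gamma(P)\ge r\tr T\ge r^2$.

Let $J_0:=\{1,\dots,d\}$. Every other $d$-set contains an index $i>d$, so \eqref{pauli} yields
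\begin{equation}\label{slater}
\|f-\beta_{J_0}e_{J_0}\|_2^2\le dr\le d\,\gamma(P)^{1/2}.
\end{equation}
After changing the sign of $e_1$ if necessary, $0\le\beta_{J_0}\le1$. Define $\gf:=\alpha(e_1,\dots,e_d)$, where $\alpha\ge0$ and $\alpha^d=\beta_{J_0}\sqrt{d!}$. Then $\E|\gf(y)|^2=d\alpha^2\le d^2$, and $\beta_{J_0}e_{J_0}(a)=V(0,\gf a)$ for $a\in P^d$.

By Lemma~\ref{Ladd} applied to $(o,x)$, the number $D(x)$ differs from $\sum_i(-1)^if(x^{(i)})$ by at most $(d+2)/|P|$. Also, $V(\gf x)=\sum_i(-1)^iV(0,\gf x^{(i)})$. The result now follows from \eqref{slater}.
\end{proof}

\subsection{Translating to measures}
At this stage the limit $\nu$ may have mass on the boundary of a simplex, and we do not know which of the corresponding points are inside. The next lemma allows for this.

\begin{lemma}\label{Lsimplex}
Let $(\gf_n)$ be volume coordinates with limit $\nu$, and suppose that $\xi(P_n)\to0$. Let $S$ be a $d$-dimensional simplex with vertices $u_0,\dots,u_d\in\supp\nu$ and barycentric coordinates $b_0,\dots,b_d$. Then there is a measure $\nu_S$ such that
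\begin{gather}
\nu|_{\inte S}\le\nu_S\le\nu|_S,\qquad \nu_S(S)=\vol S,\label{nuS1}\\
\int b_ib_j\,d\nu_S=c_d\vol S,\qquad i\ne j.\label{nuS2}
\end{gather}
\end{lemma}

\begin{proof}
Apply Lemma~\ref{Lvc}(ii) to $u=(u_0,\dots,u_d)$ and
\[
f_n(x):=|D(x)-V(\gf_nx)|+\sum_i\E_y\bigl|D(x^{i,y})-V(\gf_n(x^{i,y}))\bigr|+\sum_\pi|\Xi(\pi x)|,
\]
where $\pi$ runs over the permutations of the entries. This gives tuples $x_n$ with $D(x_n)\to V(u)\ne0$, so $\chi(x_n)=\sgn V(u)$ for large $n$. Since $(\nu_n)$ is tight and $V(u^{i,z})=V(u)b_i(z)$, we also have, for a random $y\in P_n$,
\begin{equation}\label{bary}
D(x_n^{i,y})-V(u)\,b_i(\gf_ny)\to0\quad\text{in probability}.
\end{equation}

Let $\nu_n'\le\nu_n$ be the part of $\nu_n$ that comes from the points inside $x_n$. Along a subsequence, $\nu_n'$ converges weakly to a measure $\nu_S\le\nu$. Its total mass is $\lim|D(x_n)|=\vol S$.

Let $\eps>0$. If $y$ is inside $x_n$, then $D(x_n^{i,y})/V(u)\ge0$ for all $i$. Hence \eqref{bary} gives $\nu_n'\{\min_ib_i<-\eps\}\to0$. Conversely, if all these ratios are positive, then $y$ is inside $x_n$ by \eqref{sign}. Hence $(\nu_n-\nu_n')\{\min_ib_i>\eps\}\to0$. Both sets are open, so \eqref{nuS1} follows.

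Finally, take a permutation $\pi$ that puts the entries $i$ and $j$ first. Since $\Xi(\pi x_n)\to0$,
\[
\E_y\bigl[\boldsymbol1[y\text{ is inside }x_n]\,D(x_n^{i,y})D(x_n^{j,y})\bigr]\to c_d(\vol S)^3 .
\]
As $|D|\le1$, \eqref{bary} remains true if $V(u)b_i$ is truncated to $[-1,1]$, and the truncation changes nothing on $S$. The left-hand side therefore converges to $V(u)^2\int b_ib_j\,d\nu_S$, which proves \eqref{nuS2}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Tstructure}]
Take $\gf_n$ from Lemma~\ref{Lalg}. The measures $\nu_n$ have bounded second moments, so along a subsequence the $\gf_n$ are volume coordinates with some limit $\nu$. If $\supp\nu$ were contained in a hyperplane, then $V(\gf_nx)$ would tend to $0$ in probability. Then $\E|D|\to0$ by \eqref{vc}, contrary to assumption. By Lemma~\ref{Lsimplex} and Lemma~\ref{LA} in the appendix, $K:=\supp\nu$ is thus a convex body, and $\nu$ equals Lebesgue measure on $\inte K$.

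Now replace $\gf_n(y)$ by the nearest point of $K$. The change tends to $0$ in probability. Hence we still have $\nu_n\to\nu$, and $D(x)-V(\gf_nx)\to0$ in probability. The last difference is now bounded, so \eqref{vc} holds.
\end{proof}

\subsection{The boundary}

\begin{proof}[Proof of Theorem~\ref{Tqr}]
Suppose first that $(P_n)$ is $K$-quasi-random. Then $\gamma(P_n)$ and $\xi(P_n)$ tend to $0$, since they are statistics that vanish for $K$. The moments of $s(y)$ are also statistics. Thus $s(y)$ converges in distribution to the depth of a uniform point of $K$, which is almost surely positive. In particular, $\P(s(y)<\delta_n)\to0$ whenever $\delta_n\to0$. By passing to subsequences, we get the same conclusions for every quasi-random sequence, and such a sequence is therefore deep.

For the converse, note that $\E|D|=\E s(y)$, so a deep sequence has $\liminf\E|D|>0$. Apply Theorem~\ref{Tstructure} to an arbitrary subsequence. By Lemma~\ref{Lvc}(i), it is enough to show that $\nu(\partial K)=0$.

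Let $K_\eps$ be the open set of points of $K$ at distance more than $\eps$ from $\partial K$. By \eqref{agree} and weak convergence,
\begin{align*}
\liminf\P\bigl(y\text{ is inside }x,\ \gf_ny\in K_\eps\bigr)
&\ge\int\vol(K_\eps\cap\conv u)\,d\nu^{d+1}(u)\\
&\ge\int|V|\,d\nu^{d+1}-\vol(K\setminus K_\eps).
\end{align*}
On the other hand, $\P(y\text{ is inside }x)=\E|D|\to\int|V|\,d\nu^{d+1}$. Subtracting, we find
\[
\limsup\E\bigl[s(y)\boldsymbol1[\gf_ny\notin K_\eps]\bigr]\le\vol(K\setminus K_\eps).
\]
Hence, for every $\delta>0$,
\[
\nu(\partial K)\le\liminf\P(\gf_ny\notin K_\eps)
\le\limsup\P(s(y)<\delta)+\delta^{-1}\vol(K\setminus K_\eps).
\]
Let first $\eps\to0$ and then $\delta\to0$.
\end{proof}

\section{The ball: proof of Theorem \ref{Tball}}\label{Sball}

Depth is not a condition on finitely many densities, so we need another way to remove the boundary mass. We begin with two observations that are also used in the next section.

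First, the conclusion of Theorem~\ref{Tstructure} is preserved by affine maps of determinant $1$. We may thus assume that $\nu$ is \emph{isotropic}, meaning that it has mean $0$ and covariance matrix $\sigma^2\mathrm{Id}$ for some $\sigma>0$. Expanding the square of the determinant then gives
\begin{equation}\label{sigma}
\E D^2\to\int V^2\,d\nu^{d+1}=\frac{d+1}{d!}\,\sigma^{2d}.
\end{equation}
So $\sigma$ is determined by a statistic of order $d+3$.

Secondly, we can pass to the limit in half-spaces.

\begin{lemma}\label{Lhalf}
Let $(\gf_n)$ be volume coordinates with limit $\nu$. For $F\in P_n^d$, put
\[
\eta_n(F):=\E_y|D(y,F)-V(\gf_ny,\gf_nF)|,
\]
so that $\E\eta_n\to0$. Suppose that $\gf_nF_n\to u$ and $\eta_n(F_n)\to0$. Then $D(y,F_n)-V(\gf_ny,u)\to0$ in probability. If, further, $u$ spans a hyperplane $H$ with $\nu(H)=0$, then $\chi(y,F_n)=\sgn V(\gf_ny,u)$ with probability tending to $1$.
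\end{lemma}

\begin{proof}
The first claim follows from tightness. The second then follows from \eqref{sign}, because $\nu\{|V(\cdot,u)|\le\eps\}\to0$ as $\eps\to0$.
\end{proof}

For $F\in P^d$, let $g_F(y):=\chi(y,F)$ and $\ell_F(y):=D(y,F)$. With covariances taken over $y$, define
\[
\Theta(F,F'):=\Cov(g_F,\ell_{F'})\Cov(\ell_F,\ell_F)-\Cov(g_F,\ell_F)\Cov(\ell_F,\ell_{F'})
\]
and $\theta(P):=\E\Theta^2$. We have
\[
\Cov(g_F,\ell_{F'})=\E_{y,y',w}\bigl[\chi(y,F)\bigl(I(y,F';w)-I(y',F';w)\bigr)\bigr],
\]
which uses three auxiliary points. Similarly, $\Cov(\ell_F,\ell_{F'})$ uses four. Hence $\theta$ is a statistic of order $2d+14$.

For a ball, $\theta=0$. Indeed, the functions $\ell_F$ are then affine, and $\Theta$ is linear in $\ell_{F'}$. It vanishes if $\ell_{F'}$ is replaced by a constant or by $\ell_F$. By symmetry, it also vanishes if $\ell_{F'}$ is replaced by a linear function whose gradient is orthogonal to that of $\ell_F$.

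\begin{proof}[Proof of Theorem~\ref{Tball}]
Let $B$ be the ball with centre $0$ and volume $1$, and let $R$ be its radius. Suppose that the densities on $2d+14$ points converge to those of $B$. Then $\gamma$, $\xi$ and $\theta$ tend to $0$, while $\E|D|$ and $\E D^2$ tend to their values for $B$. Apply Theorem~\ref{Tstructure} to an arbitrary subsequence, with $\nu$ isotropic. By Lemma~\ref{Lvc}(i), it suffices to prove that $\nu=\lambda_B$. Let $Z$ have distribution $\nu$.

Let $e$ and $f$ be orthogonal unit vectors. Suppose that the hyperplane $H=\{z:\ip ze=t\}$ meets $\inte K$ and that $\nu(H)=0$. Choose $u,u'\in K^d$ such that
\[
V(z,u)=c(\ip ze-t),\qquad V(z,u')=c'(\ip zf-t')
\]
for some $c,c'>0$ and $t'\in\R$. Apply Lemma~\ref{Lvc}(ii) to $(u,u')$ and the function $\Theta(F,F')^2+\eta_n(F)+\eta_n(F')$. By Lemma~\ref{Lhalf}, the four covariances in $\Theta$ converge to the corresponding covariances for $Z$. Since $\Cov(\ip Ze,\ip Zf)=0$ and $\E Z=0$, we obtain
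\begin{equation}\label{cap}
\E\bigl[\ip Zf\,\boldsymbol1[\ip Ze>t]\bigr]=0 .
\end{equation}
This is also true if $H$ misses $K$. Thus \eqref{cap} holds for all but countably many $t$, and by right-continuity for all $t$.

We now argue as in Eaton's characterization of spherical distributions \cite{Eaton}. By \eqref{cap}, $\E[\ip Zf\exp(i\ip Z{ae})]=0$ for all real $a$. In other words, the characteristic function of $Z$ has zero derivative in every direction tangent to a sphere about the origin. Hence $\nu$ is invariant under rotations, and its support $K$ is a ball with centre $0$. Its radius $\rho$ satisfies $\rho\le R$, because $\vol K\le1$.

The interior of $K$ has mass $(\rho/R)^d$, and the remaining mass lies on $\partial K$. Therefore
\[
d\sigma^2=\E|Z|^2=\rho^2-\frac2{d+2}\,\frac{\rho^{d+2}}{R^d}.
\]
The right-hand side is strictly increasing for $0<\rho\le R$. By \eqref{sigma}, $\sigma$ has the same value as for $\lambda_B$. Hence $\rho=R$ and $\nu=\lambda_B$.
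\end{proof}

\section{Polytopes: proofs of Theorems \ref{Tpoly} and \ref{Tplace}}\label{Spoly}

\subsection{Forcing moments}
For $F\in P^d$, let $h(F):=\P_y(\chi(y,F)=1)$ be the proportion of points on the positive side of $F$. For a convex body $L$ of volume $1$, the corresponding function is
\[
h_L(u):=\vol\{z\in L:V(z,u)>0\}.
\]
The next lemma shows that any finite number of joint moments of $h$ and the coordinates can be forced.

We use two classical facts on $\mathrm{SO}(d)$, see \cite{Weyl}. First, the algebra of invariant polynomials on a finite-dimensional real representation is finitely generated, and it separates orbits since the group is compact. Secondly, every invariant polynomial in several vectors of $\R^d$ is a polynomial in their inner products and their $d\times d$ determinants.

\begin{lemma}\label{Lmoments}
Let $L$ be a convex body of volume $1$ with $\lambda_L$ isotropic, and let $m\ge1$. There is an integer $k$ with the following property. If $t(\tau,P_n)\to t(\tau,L)$ for all patterns on $k$ points, then a subsequence has volume coordinates as in Theorem~\ref{Tstructure} such that
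\begin{equation}\label{moments}
\E p\bigl(h(F),\gf_nF\bigr)\to\int p\bigl(h_L(u),u\bigr)\,d\lambda_L^d(u)
\end{equation}
for every polynomial $p$ on $\R\times(\R^d)^d$ of degree at most $m$.
\end{lemma}

\begin{proof}
We take $k\ge2d+5$, so that Theorem~\ref{Tstructure} applies. Make $\nu$ isotropic. By \eqref{sigma}, $\nu$ and $\lambda_L$ have the same $\sigma$.

We first express determinants and inner products by rooted statistics. Let
\begin{align*}
\Delta(F)&:=\E_wD(w,F),\\
A(x,y)&:=\E_F\bigl[(D(x,F)-\Delta(F))(D(y,F)-\Delta(F))\bigr],\qquad x,y\in P_n .
\end{align*}
Since $V$ is affine in its first variable and $\nu$ has mean $0$, \eqref{vc} gives
\begin{equation}\label{dets}
\E\bigl|d!\,\Delta(F)-\det(\gf_nF)\bigr|\to0 .
\end{equation}
Write $V(z,u)=V(0,u)+\ip z{N(u)}$. The vector $N(u)$ is affine in each $u_i$, so the matrix $\int NN^{\mathsf T}d\nu^d$ depends only on the first two moments of $\nu$. Replacing $\nu$ by a Gaussian measure, we see that it equals $\kappa\,\mathrm{Id}$, where $\kappa>0$ depends only on $d$ and $\sigma$. As the $\gf_n$ are uniformly bounded, it follows that
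\begin{equation}\label{inner}
\bigl|A(x,y)-\kappa\ip{\gf_nx}{\gf_ny}\bigr|\le C\bigl(\zeta_n(x)+\zeta_n(y)\bigr)+o(1),
\end{equation}
where $\zeta_n(x):=\E_F|D(x,F)-V(\gf_nx,\gf_nF)|$ has mean $o(1)$. This holds uniformly in $x$ and $y$, also when $x=y$.

Let $\mathcal P$ be the space of polynomials in the statement. The two sides of \eqref{moments} define elements $M_n$ and $M_L$ of the dual space $\mathcal P^*$, on which $\mathrm{SO}(d)$ acts. Choose a finite set of homogeneous generators for the invariant polynomials on $\mathcal P^*$.

Let $\Phi$ be one of the generators, of degree $j$. Then $\Phi(M)=M^{\otimes j}(q)$ for some $q\in\mathcal P^{\otimes j}$, and by averaging over the group we may take $q$ invariant. Thus $q$ is a polynomial in $j$ scalar variables and in the inner products and determinants of $jd$ vectors. Moreover,
\[
\Phi(M_n)=\E q\bigl(h(F_1),\gf_nF_1,\dots,h(F_j),\gf_nF_j\bigr).
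\]
In this expression, replace each inner product by $A/\kappa$ and each determinant by $d!\,\Delta$. The result is a statistic $S_\Phi$, which depends only on $\Phi$ and $\sigma$. By \eqref{dets} and \eqref{inner}, $S_\Phi(P_n)=\Phi(M_n)+o(1)$. For the body $L$ the replacements are exact, so $S_\Phi(L)=\Phi(M_L)$.

Take $k$ at least as large as the orders of the finitely many $S_\Phi$. Along a further subsequence, $M_n$ converges to some $M$. Then $\Phi(M)=\Phi(M_L)$ for all the generators, so $M$ and $M_L$ lie in the same orbit. Composing the $\gf_n$ with a fixed rotation gives \eqref{moments}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Tplace}]
If the maps exist, then $(P_n)$ is $K$-quasi-random by the proof of Lemma~\ref{Lvc}(i).

Conversely, let $(P_n)$ be $K$-quasi-random. We may assume that $\vol K=1$ and that $\lambda_K$ is isotropic. Given any subsequence, apply Lemma~\ref{Lmoments} with $L=K$ and $m=1,2,\dots$, and diagonalize. This gives a further subsequence and maps satisfying \eqref{vc} for which all moments of $\nu_n$ converge to those of $\lambda_K$. Hence $\nu_n\to\lambda_K$, and Lemma~\ref{Lvc}(i) applies.

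Now let $\eps_n$ be the infimum, over all maps $\gf_n$, of the Prokhorov distance from $\nu_n$ to $\lambda_K$ plus $\P(\chi(x)\ne\sgn V(\gf_nx))$. We have shown that every subsequence of $(\eps_n)$ has a further subsequence tending to $0$. Thus $\eps_n\to0$.
\end{proof}

\subsection{Piecewise polynomial distribution functions}
Finitely many moments determine a polytope among polytopes with a bounded number of vertices \cite{GLPR}. Our competitor $\nu$ need not be of this kind, so we first force its one-dimensional distribution functions to be piecewise polynomial.

\begin{proof}[Proof of Theorem~\ref{Tpoly}]
Let $L$ be a polytope with vertices $v_1,\dots,v_r$, normalized as in Lemma~\ref{Lmoments}. Triangulate it without new vertices, and identify each $d$-simplex $S$ of the triangulation with its set of indices. For $u\in(\R^d)^d$, put $a_j:=V(v_j,u)$ and $w(u):=\prod_{i<j}(a_j-a_i)$. This is a non-zero polynomial in $u$. For $J\subseteq\{1,\dots,r\}$, let
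\[
R_J(u):=\sum_S\vol S\sum_{j\in S\cap J}\frac{a_j^d}{\prod_{i\in S\setminus\{j\}}(a_j-a_i)} .
\]
If an affine function takes distinct values at the vertices of a $d$-simplex, then the proportion of the simplex where it is positive is the divided difference of $t\mapsto\max(t,0)^d$ at these values \cite{CS}. Hence, if $w(u)\ne0$, then $h_L(u)=R_J(u)$ with $J=\{j:a_j>0\}$. The polynomial
\[
Q(h,u):=\prod_J\bigl(w(u)h-w(u)R_J(u)\bigr)
\]
therefore satisfies $Q(h_L(u),u)=0$ for almost every $u$.

Let $b:=2^r$ and $m:=\max(2\deg Q,\,2db^3+1)$, and take $k$ from Lemma~\ref{Lmoments}. Suppose that the densities on $k$ points converge to those of $L$, and apply that lemma to an arbitrary subsequence. Then $\nu$ and $\lambda_L$ have the same moments up to degree $m$, and
\begin{equation}\label{Qzero}
\E Q\bigl(h(F),\gf_nF\bigr)^2\to0 .
\end{equation}
By Lemma~\ref{Lvc}(i), it remains to prove that $\nu=\lambda_L$.

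Fix a unit vector $e$ for which the numbers $\ip{v_j}e$ are distinct. Put
\[
G(t):=\nu\{z:\ip ze>t\},\qquad G_L(t):=\lambda_L\{z:\ip ze>t\}.
\]
If $V(z,u)=c(\ip ze-t)$ with $c>0$, then $w(u)\ne0$ and $R_J(u)=p_J(t)$. Here $p_J$ is a polynomial of degree at most $d$ that does not depend on $c$. For every $t$, the value $G_L(t)$ is one of the $p_J(t)$. The constants $0$ and $1$ are among the $p_J$, since they arise from the empty and the full set $J$.

We claim that $G(t)$ is also one of the $p_J(t)$, for every $t$. This is clear if the hyperplane $H=\{z:\ip ze=t\}$ misses $K$. If $H$ meets $\inte K$ and $\nu(H)=0$, choose $u\in K^d$ as above. Then \eqref{Qzero} and Lemmas \ref{Lvc}(ii) and \ref{Lhalf} give $Q(G(t),u)=0$, as required. The countably many remaining $t$ are covered by right-continuity.

Remove from $\R$ the points where two different polynomials in our list agree. At most $db^2$ open intervals remain, and on each of them the different polynomials are strictly ordered. The function $G$ is non-increasing. Within such an interval it can thus pass from one polynomial to another only by a jump, and only to a smaller polynomial. This happens fewer than $b$ times, and the same is true for $G_L$.

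It follows that at most $2db^3$ points divide $\R$ into intervals on each of which $G-G_L$ is identically zero or has constant sign. Hence there is a non-zero polynomial $q$ of degree at most $2db^3$ with $q(G-G_L)\ge0$ almost everywhere. If $\tilde q$ is a primitive of $q$, then $\deg\tilde q\le m$, and so
\[
\int q(t)\bigl(G(t)-G_L(t)\bigr)\,dt=\int\tilde q(\ip ze)\,d(\nu-\lambda_L)(z)=0 .
\]
Thus $G=G_L$. This holds for a dense set of unit vectors $e$, so $\nu$ and $\lambda_L$ have the same characteristic function.
\end{proof}

\section{Further problems}\label{Sproblems}

We have not tried to optimize the number $2d+14$, and our proof for polytopes gives no explicit number. For other bodies we only have Theorem~\ref{Tqr}.

\begin{problem}
Which convex bodies are finitely forcible? Are all semialgebraic ones?
\end{problem}

\begin{problem}
Can the depth condition in Theorem~\ref{Tqr} be replaced by a condition on finitely many statistics?
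\end{problem}

The condition $\xi(P_n)\to0$ only compares counts made inside one simplex at a time.

\begin{problem}
Is every deep sequence with $\xi(P_n)\to0$ quasi-random?
\end{problem}

\appendix

\section{A geometric lemma}

\begin{lemma}\label{LA}
Let $\nu$ be a probability measure on $\R^d$ whose support $X$ is not contained in a hyperplane. Suppose that for every $d$-dimensional simplex $S$ with vertices in $X$ there is a measure $\nu_S$ satisfying \eqref{nuS1} and \eqref{nuS2}. Then $X$ is a convex body, and $\nu$ equals Lebesgue measure on $\inte X$.
\end{lemma}

\begin{proof}
By \eqref{nuS1}, every simplex with vertices in $X$ has volume at most $1$. The barycentric coordinates with respect to one fixed such simplex are therefore bounded on $X$. Hence $X$ is compact, and $K:=\conv X$ is a convex body.

Suppose that some point of $\inte K$ is not in $X$. We may assume that it is the origin. Choose $\delta,R>0$ with $\delta\le|x|^2\le R^2$ for all $x\in X$. Choose also a finite set $X_0\subseteq X$ whose convex hull contains a ball of some radius $r>0$ about the origin. Given $\eps>0$, enlarge $X_0$ to a finite set $X_\eps\subseteq X$ that is $\eps$-dense in $X$.

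Consider the convex hull of the points $(x,|x|^2)$, $x\in X_\eps$. Its lower faces project to a subdivision of $\conv X_\eps$, the Delaunay subdivision \cite{ES}. Triangulate a $d$-dimensional cell that contains the origin. We obtain a $d$-dimensional simplex $S\ni0$ with vertices $u_0,\dots,u_d\in X_\eps$, and an affine function $a$ such that $a(x)\le|x|^2$ on $X_\eps$, with equality at the $u_i$.

We have $a(0)\ge\delta$, and $a\le R^2$ on $\conv X_0$. Hence $|\nabla a|\le R^2/r$. The function $\psi(z):=a(z)-|z|^2$ is thus Lipschitz on $K$ with the constant $C:=R^2/r+2R$, which does not depend on $\eps$. Since $\psi\le0$ on $X_\eps$, we get $\psi\le C\eps$ on $X$. On the other hand, in the barycentric coordinates of $S$,
\[
\psi=\sum_ib_i|u_i|^2-\Bigl|\sum_ib_iu_i\Bigr|^2=\sum_{i<j}|u_i-u_j|^2b_ib_j .
\]
Put $W:=\sum_{i<j}|u_i-u_j|^2$. Then $W\ge\psi(0)\ge\delta$. The measure $\nu_S$ is concentrated on $X$, so \eqref{nuS1} and \eqref{nuS2} give
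\[
c_d\,\delta\vol S\le c_dW\vol S=\int\psi\,d\nu_S\le C\eps\vol S .
\]
This is a contradiction for small $\eps$. Hence $X=K$.

We now know that $\nu(\inte S)\le\vol S\le\nu(S)$ for every $d$-dimensional simplex $S\subseteq K$. If $S\subset\inte K$, we can apply this to slightly larger and slightly smaller homothetic copies of $S$. This gives $\nu(S)=\nu(\inte S)=\vol S$. By triangulating, we see that $\nu$ and Lebesgue measure agree on all boxes in $\inte K$, and therefore on all its Borel subsets.
\end{proof}

\begin{thebibliography}{99}

\bibitem{OM}
A. Bj\"orner, M. Las Vergnas, B. Sturmfels, N. White and G. M. Ziegler,
\emph{Oriented Matroids}, 2nd ed., Cambridge Univ. Press, 1999.

\bibitem{CG}
F. R. K. Chung and R. L. Graham,
Quasi-random tournaments.
\emph{J. Graph Theory} \textbf{15} (1991), 173--198.

\bibitem{CGW}
F. R. K. Chung, R. L. Graham and R. M. Wilson,
Quasi-random graphs.
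\emph{Combinatorica} \textbf{9} (1989), 345--362.

\bibitem{Coleman}
A. J. Coleman,
Structure of fermion density matrices.
\emph{Rev. Modern Phys.} \textbf{35} (1963), 668--686.

\bibitem{CKLM}
J. W. Cooper, D. Kr\'al', A. Lamaison and S. Mohr,
Quasirandom Latin squares.
\emph{Random Structures Algorithms} \textbf{61} (2022), 298--308.

\bibitem{CS}
H. B. Curry and I. J. Schoenberg,
On P\'olya frequency functions IV: the fundamental spline functions and their limits.
\emph{J. Analyse Math.} \textbf{17} (1966), 71--107.

\bibitem{Eaton}
M. L. Eaton,
A characterization of spherical distributions.
\emph{J. Multivariate Anal.} \textbf{20} (1986), 272--276.

\bibitem{ES}
H. Edelsbrunner and R. Seidel,
Voronoi diagrams and arrangements.
\emph{Discrete Comput. Geom.} \textbf{1} (1986), 25--44.

\bibitem{GHJSV}
X. Goaoc, A. Hubard, R. de Joannis de Verclos, J.-S. Sereni and J. Volec,
Limits of order types.
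arXiv:1811.02236. Preliminary version in \emph{Proc. SoCG 2015}.

\bibitem{GP}
J. E. Goodman and R. Pollack,
Multidimensional sorting.
\emph{SIAM J. Comput.} \textbf{12} (1983), 484--507.

\bibitem{GLPR}
N. Gravin, J. Lasserre, D. V. Pasechnik and S. Robins,
The inverse moment problem for convex polytopes.
\emph{Discrete Comput. Geom.} \textbf{48} (2012), 596--621.

\bibitem{KP}
D. Kr\'al' and O. Pikhurko,
Quasirandom permutations are characterized by 4-point densities.
\emph{Geom. Funct. Anal.} \textbf{23} (2013), 570--579.

\bibitem{Liu}
R. Y. Liu,
On a notion of data depth based on random simplices.
\emph{Ann. Statist.} \textbf{18} (1990), 405--414.

\bibitem{LS}
L. Lov\'asz and B. Szegedy,
Finitely forcible graphons.
\emph{J. Combin. Theory Ser. B} \textbf{101} (2011), 269--301.

\bibitem{Thomason}
A. Thomason,
Pseudo-random graphs.
\emph{Ann. Discrete Math.} \textbf{33} (1987), 307--331.

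\bibitem{Weyl}
H. Weyl,
\emph{The Classical Groups: Their Invariants and Representations},
Princeton Univ. Press, 1939.

\end{thebibliography}

\end{document}
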